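# Parametric efficiency for quantiles under a density ratio model with unknown basis and small samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density ratio model pools samples from related populations by assuming that their log density ratios are linear in $d$ basis functions. Its efficiency theory for quantiles has required a known basis and large samples. We remove both requirements. The basis and the base density are unknown smooth functions, and each auxiliary sample may contain as few as $2d+1$ observations. We construct a quantile estimator that is asymptotically equivalent to the maximum likelihood estimator under the true parametric family whenever the target sample is a vanishing fraction of the pooled data. The estimator has a Bahadur representation, from which confidence intervals follow. Both conditions on the sample sizes are sharp. In particular, there are populations for which auxiliary samples of size $2d+1$ remove almost all the variance of the empirical quantile, while any number of samples of size $2d$ removes almost none.

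*Key words:* Bahadur representation, density ratio model, identifiability, incidental parameters, parametric efficiency.

## 1. Introduction

The strength of lumber is graded by its lower quantiles, and each measurement is expensive. A monitoring program therefore accumulates many small samples from different years, mills and products. This application led Chen and Liu (2013) to estimate quantiles by pooling samples, and similar data arise in small area estimation [Chen and Liu (2017)]. One hopes that the pooled data will reveal the family to which the populations belong. Each population could then be analyzed as efficiently as if a correct parametric model had been given in advance. This paper determines when that is possible.

Consider independent random samples $\{x_{kj}: j=1,\dots,n_k\}$, $k=0,\dots,m$, of total size $n$, from distributions $G_k$ with positive densities $g_k$ on $\mathbb R$. Data on another open interval can first be transformed monotonically. The density ratio model (DRM) of Anderson (1979) states that
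$$
\log\{g_k(x)/g_0(x)\}=\gamma_k+\theta_k^\tau q(x),\tag{1}
$$
where $q=(q_1,\dots,q_d)^\tau$, $d\ge1$, and $1,q_1,\dots,q_d$ are linearly independent. We call population 0 the target and the others auxiliary.

For known $q$, fixed $m$ and proportional sample sizes, empirical likelihood quantiles are more efficient than empirical quantiles [Zhang (2000); Chen and Liu (2013)]. Zhang and Chen (2023) showed that they reach parametric efficiency when $q$ is known and one auxiliary sample is much larger than the target sample. See also Y.-C. Chen (2026) on augmenting a tiny sample with a massive one.

In practice $q$ is unknown, and a wrong choice causes bias [Fokianos and Kaimi (2006)]. Several authors have proposed to learn it. Zhang and Chen (2021) estimate $q$ consistently when $m$ is fixed and all samples are large, and support the efficiency gain by simulation. Fithian and Ting (2017) learn a score function from populations that approach one another, and obtain efficient two-sample tests. Qiu, Dai and Zhu (2022) learn an exponential family on a compact interval from training samples of diverging sizes, and fit a new sample within it at a near-parametric rate. Steyer and Greven (2023) allow all samples to be small, but assume Gaussian log densities in a given finite-dimensional space.

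Two obstacles remain. When the $n_k$ are bounded, no individual density can be estimated, and the $\theta_k$ are incidental parameters in the sense of Neyman and Scott (1948). Moreover, an error in the learned family biases the target quantile at first order, so consistency is not enough.

We overcome both with a differential equation that every population satisfies and that therefore survives mixing. It identifies the family from samples of size $2d+1$, and yields an estimator whose distribution functions converge at rate $n^{-1/2}$ on compact sets. Our main result, Theorem 3.2, states that the resulting quantile estimator has parametric efficiency as soon as $n_0/n\to0$. It uses no knowledge of $g_0$, of $q$ or of the distribution of the $\theta_k$, and only an upper bound on $d$. In a balanced design with $m\to\infty$ and $n_k\to\infty$, for instance, each population is estimated with parametric efficiency, whatever the relative rates.

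Some of the ideas have precedents. Dividing repeated measurements into three groups is a standard route to identifying latent structure [Hu and Schennach (2008); Allman, Matias and Rhodes (2009); Freyberger (2018)]. Vandermeulen and Scott (2019) proved that groups of size $2d+1$, but not $2d$, identify a mixture of $d+1$ components. Any $d+1$ positive densities satisfy a DRM of dimension at most $d$. We show that the same group size handles an entire $d$-parameter family, and our lower bound builds on their example. Averaging kernel estimates over surplus coordinates follows Newey (1994) and Horowitz (2001).

Section 2 constructs the estimator of the family. Section 3 gives the Bahadur representation and the main result, and Section 4 shows that its conditions are sharp. Section 5 treats confidence intervals, and Section 6 notes the limits of the results. The proofs are in the Appendix.

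## 2. Learning the DRM from small samples

Let $\bar d\ge d$ be known, and suppose $n_k\ge2\bar d+1$ for $k\ge1$. Cut each auxiliary sample into as many disjoint blocks of size $2\bar d+1$ as possible. The number $N$ of blocks has the same order as $n-n_0$. Let $H$ be the distribution of the parameter $\theta$ of a block chosen at random. Write $g_\theta$ for the density proportional to $g_0\exp(\theta^\tau q)$, $G_\theta$ for its distribution function, and $s_\theta=g_\theta'/g_\theta=s_0+\theta^\tau q'$.

For $x=(x_1,\dots,x_d)$, put $Q(x)=[q'(x_1),\dots,q'(x_d)]$ and
$$
\Lambda(x)=\begin{pmatrix}1&s_0(x_1)\ \cdots\ s_0(x_d)\\0&Q(x)\end{pmatrix}.
$$
When $Q(x)$ is nonsingular, define
$$
b(t,x)=(b_0,\dots,b_d)^\tau=\Lambda(x)^{-1}\begin{pmatrix}s_0(t)\\q'(t)\end{pmatrix}.\tag{2}
$$
Multiplying by $(1,\theta^\tau)\Lambda(x)$ gives
$$
s_\theta(t)=b_0+\sum_{j=1}^d b_j\,s_\theta(x_j)\quad\text{for every }\theta.\tag{3}
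$$
The coefficients do not involve $\theta$, so this relation can be averaged over populations.

To do so, let $\mathcal H=L^2(\mathbb R^d,\Phi^{\otimes d})$, where $\Phi$ is the standard normal law. Let $F(t,x)\in\mathcal H$ be the function
$$
v\mapsto \mathsf E_H\Big\{g_\theta(t)\prod_{j=1}^d g_\theta(x_j)\prod_{j=1}^dG_\theta(v_j)\Big\}.
$$
This is the law of $2d+1$ observations from a random block, written as a density in $d+1$ coordinates and a distribution function in the others. Let $D(t,x):\mathbb R^{d+1}\to\mathcal H$ be the linear map with columns $F,\partial_{x_1}F,\dots,\partial_{x_d}F$. By (3),
$$
\partial_tF(t,x)=D(t,x)\,b(t,x).\tag{4}
$$
For an injective $D$, write $D^+=(D^*D)^{-1}D^*$.

**Theorem 2.1.** *Suppose $g_0$ and $q$ are continuously differentiable, $(\gamma,\theta)$ is bounded under $H$, and $\operatorname{Cov}_H(\theta)$ is nonsingular. Then $D(t,x)$ is injective if and only if $Q(x)$ is nonsingular. Such $x$ exist, and for them $b=D^+\partial_tF$. Consequently, among all such models of dimension at most $d$, the law of $2d+1$ observations determines the family $\{g_\theta\}$ and the mixing distribution on it.*

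We estimate the family by inserting a kernel estimate into (4). From block $i$, let $Z_i$ consist of the first $d+1$ observations and $Y_i$ of the next $d$. Let $\iota(y)\in\mathcal H$ be the function $v\mapsto\mathbf 1(y\le v)$, with the inequality taken coordinatewise. Let $K$ be a product of infinitely differentiable kernels supported on $[-1,1]$, each with integral one and vanishing moments of orders $1,\dots,\bar d+2$. With $z=(t,x)$, set
$$
\hat F(z)=\frac1{Nh^{d+1}}\sum_{i=1}^NK\Big(\frac{z-Z_i}h\Big)\iota(Y_i),\qquad h=N^{-1/(2d+6)}.
$$
Form $\hat D$ from $\hat F$. For a smooth probability density $\pi$ on $\mathbb R^d$ supported in a cube $J$, let
$$
\hat B(t)=\int\hat D(t,x)^+\,\partial_t\hat F(t,x)\,\pi(x)\,dx.\tag{5}
$$
We set $\hat B(t)=0$ if $\hat D(t,x)$ fails to be injective for some $x\in J$.

Choose a window $I=[-T,T]$ with $T\ge1$, and let $(\hat u_0,\hat u^\tau)^\tau$ be a primitive of $\hat B$ on $I$. The *learned family* consists of the distributions on $I$ with densities proportional to
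$$
\exp\{\hat u_0(t)+\eta^\tau\hat u(t)\},\qquad\eta\in\mathbb R^d.\tag{6}
$$

The dimension and the cube are chosen from the data. For each $p\le\bar d$, enumerate the closed cubes $J_{p1},J_{p2},\dots$ in $\mathbb R^p$ with rational centers and sides, and fix a density $\pi_{pj}$ for each. For each $J_{pj}\subset I^p$, carry out the construction with $p$ in place of $d$ and compute
$$
\hat\kappa_{pj}=2^{-j}\min\Big\{1,\ \inf_{x\in J_{pj}}\sigma_{\min}\{\hat D(0,x)\},\ \big|\det\{\hat B_l(x_i^\circ)\}_{l,i=1}^p\big|\Big\}.
$$
Here $x^\circ$ is the center of the cube and $\sigma_{\min}$ is the smallest singular value. Let $\hat d$ be the largest $p$ with $\max_j\hat\kappa_{pj}>1/\log N$, and use the first maximizing $j$.

All limits are taken as $N\to\infty$. The numbers $d$ and $\bar d$ are fixed, and everything else may depend on $N$. We assume the following.

**(C1)** The functions $\log g_0$ and $q$ have $d+4$ continuous derivatives, and $\int\exp(c_*\|q\|)\,dG_0$ is bounded for some $c_*>0$. If they depend on $N$, they and these derivatives converge uniformly on compact sets. The limit of $g_0$ is a probability density, and the limits of $1,q_1,\dots,q_d$ are linearly independent.

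**(C2)** The $(\gamma_k,\theta_k)$ are bounded, and the eigenvalues of $\operatorname{Cov}_H(\theta)$ are bounded away from zero.

**(C3)** Either $T\to\infty$, or $T$ is fixed and the limits of $1,q_1,\dots,q_d$ are linearly independent on $I$. Moreover, $M=o(\log N)$, where
$$
M=T+\max_{0\le j\le d+4}\ \sup_{|x|\le T+1}\big\|(\log g_0,q^\tau)^{(j)}(x)\big\|.
$$

Condition (C2) says that the auxiliary populations vary in all $d$ directions. Their number may be fixed or may diverge, and the target parameter need not lie in their convex hull. We let $g_0$ and $q$ vary with $N$ so that the results hold locally uniformly.

We write $\tilde O_p(a)$ for a quantity that is $O_p(e^{CM}a)$ for some constant $C$. For a fixed window this is simply $O_p(a)$. Let $P_\theta$ be the distribution on $I$ with density proportional to $g_0\exp(\theta^\tau q)$.

**Theorem 2.2.** *Assume (C1)–(C3). With probability tending to one, $\hat d=d$, and an affine change of parameter indexes the learned family as $\{\hat P_\theta\}$ in such a way that, for every bounded set $\Theta$,*
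$$
\sup_{\theta\in\Theta}\ \sup_x|\hat P_\theta(x)-P_\theta(x)|=\tilde O_p(N^{-1/2}).
$$

On a fixed window, the whole family is thus estimated at the rate that $N$ observations would give for a single distribution function.

## 3. Bahadur representation and parametric efficiency

Let $n_I$ be the number of target observations in $I$, and let $\hat P$ be the member of (6) that maximizes their likelihood. This is a concave maximization in $d$ variables. We retain the empirical distribution outside the window and define
$$
\hat G(x)=\frac{n_I}{n_0}\hat P(x)+\frac1{n_0}\sum_{j=1}^{n_0}\mathbf 1(x_{0j}\le x,\ x_{0j}\notin I).
$$
If $\hat P$ is undefined, let $\hat G$ be the empirical distribution function. For $\alpha\in(0,1)$, we estimate $\xi=G_0^{-1}(\alpha)$ by $\hat\xi=\inf\{x:\hat G(x)\ge\alpha\}$.

Let $\mu$ and $V$ be the mean and covariance matrix of $q(X)$ under $P_0$, which is $G_0$ conditioned on $I$. Let $c_x=\operatorname{Cov}_{P_0}\{q(X),\mathbf 1(X\le x)\}$ and
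$$
\psi_{I,x}(y)=\begin{cases}P_0(x)+c_x^\tau V^{-1}\{q(y)-\mu\},&y\in I,\\ \mathbf 1(y\le x),&y\notin I.\end{cases}\tag{7}
$$
This function has mean $G_0(x)$ under $G_0$. We write $\psi_x$ for the case $I=\mathbb R$.

**Theorem 3.1.** *Assume (C1)–(C3) and $n_0\to\infty$. Then, uniformly in $x$,*
$$
\hat G(x)=\frac1{n_0}\sum_{j=1}^{n_0}\psi_{I,x}(x_{0j})+O_p(n_0^{-1})+\tilde O_p(N^{-1/2}).
$$
*If $T\to\infty$, or if $T$ is fixed and the limit of $\xi$ is interior to $I$, then*
$$
\hat\xi=\xi+\frac1{n_0\,g_0(\xi)}\sum_{j=1}^{n_0}\{\alpha-\psi_{I,\xi}(x_{0j})\}+O_p(n_0^{-1})+\tilde O_p(N^{-1/2}).\tag{8}
$$

The entire cost of learning the family is contained in the last remainder. Letting the window grow slowly gives the main result. Let $\tilde\xi$ be the maximum likelihood estimator of $\xi$ that one would compute from the target sample if the family $\{g_\theta\}$ were known. Let
$$
\sigma^2_{\rm par}=\lim\ \operatorname{var}_{G_0}(\psi_\xi)/g_0^2(\xi)
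$$
be the Cramér–Rao bound in that family.

**Theorem 3.2.** *Assume (C1), (C2) and $n_0/n\to0$. Let $T\to\infty$ slowly enough that $M=o\{\log(n/n_0)\}$.*

*(a) If $n_0\to\infty$, then $\sqrt{n_0}(\hat\xi-\tilde\xi)\to0$ in probability, and*
$$
\sqrt{n_0}(\hat\xi-\xi)\to N(0,\sigma^2_{\rm par})\quad\text{in distribution}.
$$

*(b) Suppose $n_0$, $g_0$ and $q$ are fixed. Given any target sample whose parametric likelihood is maximized in the interior of the natural parameter space, $\hat\xi\to\tilde\xi$ in probability.*

A suitable sequence $T$ exists for every fixed model. The single choice $T=\max\{1,\log\log\log(n/n_0)\}$ works whenever the derivatives in the definition of $M$ grow at most exponentially. This covers the normal family and, after a log or logit transformation, the gamma, lognormal, inverse Gaussian and beta families. For these two-parameter families, five observations per auxiliary population suffice, and the estimator is not told which family generated the data.

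## 4. Efficiency comparison and lower bounds

The empirical quantile has asymptotic variance $\sigma^2_{\rm EM}=\alpha(1-\alpha)/g_0^2(\xi)$. For a fixed model and window, with $n_0\to\infty$ and $n_0/n\to0$, (8) shows that $\hat\xi$ has asymptotic variance $\sigma_I^2=\operatorname{var}(\psi_{I,\xi})/g_0^2(\xi)$.

The function $\psi_{I,\xi}$ is the orthogonal projection in $L^2(G_0)$ of $\mathbf 1(\cdot\le\xi)$ onto the functions that are affine in $q$ on $I$. These spaces shrink as $I$ grows. Hence $\sigma_I^2$ is nonincreasing in $I$, and
$$
\sigma^2_{\rm par}\le\sigma^2_I\le\sigma^2_{\rm EM}.
$$
For normal populations with varying means and variances, $\sigma^2_{\rm EM}/\sigma^2_{\rm par}$ is $1.90$ at $\alpha=0.05$ and $3.76$ at $\alpha=0.01$.

We now show that neither requirement on the sample sizes can be weakened. Consider a path of models indexed by $\omega$ near zero, with target quantile $\xi(\omega)$. An estimator $\check\xi$ is *regular* along the path if, under $\omega=a/\sqrt{n_0}$, the limit law of $\sqrt{n_0}\{\check\xi-\xi(\omega)\}$ exists and does not depend on $a$. Its asymptotic variance is the variance of that law.

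**Theorem 4.1.** *Let $d\ge1$ and $\alpha,\varepsilon\in(0,1)$, and let $n_0\to\infty$. There is a smooth path of DRMs of dimension $d$, in each of which the auxiliary populations are drawn independently from a mixing distribution, with the following properties.*

*(a) If $n_k\le2d$ for all $k\ge1$, every regular estimator has asymptotic variance at least $(1-\varepsilon)\sigma^2_{\rm EM}$, however fast $m$ grows.*

*(b) If $n_k=2d+1$ for all $k\ge1$ and $n_0/m\to0$, the estimator of Theorem 3.2 with $\bar d=d$ is regular and has asymptotic variance at most $\varepsilon\sigma^2_{\rm EM}$.*

**Theorem 4.2.** *Fix $g_0$ and $q$ satisfying (C1). Suppose $n_0\to\infty$ and $\liminf n_0/n>0$. Then there is a path of DRMs through the given one, all with basis $q$, along which every regular estimator has asymptotic variance strictly greater than $\sigma^2_{\rm par}$.*

Thus $n_0/n\to0$ is necessary for parametric efficiency even when $q$ is known, and it is sufficient even when $q$ is unknown.

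## 5. Confidence intervals for quantiles and their functions

Let $\hat g$ be the density of $\hat G$ on $I$. Define $\hat\psi$ by (7), with $\hat P$, $\hat u$ and $\hat\xi$ in place of $P_0$, $q$ and $x$. Let $\hat\sigma^2$ be the sample variance of the $\hat\psi(x_{0j})$ divided by $\hat g^2(\hat\xi)$. Section A.3 shows that $\hat\sigma^2$ is consistent. Therefore
$$
\hat\xi\pm z_{\beta/2}\,\hat\sigma/\sqrt{n_0}
$$
has asymptotic coverage $1-\beta$, where $z_{\beta/2}$ is the upper normal quantile. This holds in the setting of Theorem 3.2(a) and in the fixed-window setting of Section 4, provided the limiting variance is positive.

For several target populations, we omit all of their samples from the learning stage. If each meets the conditions imposed on population 0, each has a representation (8). Joint normality at any finite set of levels follows, and the leading terms for different populations are independent. For example, an interval for $\xi_r-\xi_s$ with $r\ne s$ is
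$$
\hat\xi_r-\hat\xi_s\pm z_{\beta/2}(\hat\sigma_r^2/n_r+\hat\sigma_s^2/n_s)^{1/2}.
$$

## 6. Discussion

The results assume that a DRM with some smooth basis holds exactly, and they concern continuous scalar responses. The threshold $2d+1$ is sharp over the model as a whole, and particular families may be identifiable from smaller samples. The tuning sequences were chosen for the proofs. We have not studied finite-sample performance, or sought the weakest smoothness condition.

## Appendix

Constants $C,C_1,\dots$ do not depend on $N$. Since $M\ge1$, constants and powers of $M$ or $T$ are absorbed in $e^{CM}$. On $[-T-1,T+1]$, every auxiliary density is at least $e^{-CM}$, and its derivatives of orders $0,\dots,d+4$ are at most $e^{CM}$ in absolute value. The derivatives of $F$ on $[-T-1,T+1]^{d+1}$ therefore obey an upper bound of the same form.

### A.1. Proof of Theorem 2.1

The functions $q_1',\dots,q_d'$ are linearly independent. Hence the vectors $q'(t)$ span $\mathbb R^d$, and $Q(x)$ is nonsingular for some $x$.

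For $c=(c_0,\dots,c_d)^\tau$, let
$$
L(\theta)=c_0+\sum_jc_js_\theta(x_j)=(1,\theta^\tau)\Lambda(x)c.
$$
The element $W=D(t,x)c$ of $\mathcal H$ is the continuous function
$$
W(v)=\mathsf E_H\Big\{L(\theta)g_\theta(t)\prod_jg_\theta(x_j)\prod_jG_\theta(v_j)\Big\}.
$$
Apply the operator $\mathcal L=(c_0+\sum_jc_j\partial_{v_j})\partial_{v_1}\cdots\partial_{v_d}$ and set $v=x$. This gives
$$
(\mathcal LW)(x)=\mathsf E_H\Big\{L(\theta)^2g_\theta(t)\prod_jg_\theta(x_j)^2\Big\}.\tag{9}
$$
Thus $W=0$ if and only if $L=0$ almost surely. Since $\operatorname{Cov}_H(\theta)$ is nonsingular, this is equivalent to $\Lambda(x)c=0$. The injectivity claim follows, and (4) gives $b=D^+\partial_tF$.

Fix an $x$ at which $D$ is injective. A model of dimension less than $d$ cannot produce the same $F$, because in such a model some $c\ne0$ makes $L$ vanish identically. A model of dimension $d$ with the same $F$ has the same $b(\cdot,x)$. By (2), the functions $(1,\eta^\tau)b(\cdot,x)$, $\eta\in\mathbb R^d$, are exactly the functions $s_0+\theta^\tau q'$. So the family is determined.

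Finally, the joint density of $d$ observations divided by $\prod_jg_0(x_j)$ is the Laplace transform of the measure $e^{d\gamma}H$ at $\sum_jq(x_j)$. By the inverse function theorem, these arguments fill an open set. Hence $H$ is determined. ∎

### A.2. Proof of Theorem 2.2

Let $\Delta=\hat F-F$. Let $\rho(z)$ be the sum of the $\mathcal H$-norms of $\Delta(z)$ and its first partial derivatives.

**Lemma A.1.** *On $I^{d+1}$, we have $\sup\|\mathsf E\Delta\|\le e^{CM}N^{-1/2}$, $\int\rho^2=\tilde O_p(N^{-1/2})$ and $\sup\rho=\tilde O_p(h)$. The last bound also holds for each trial dimension $p>d$, with its own bandwidth.*

*Proof.* By Taylor expansion and the vanishing moments of $K$, the biases of $\hat F$ and its first derivatives are at most $e^{CM}h^{d+3}=e^{CM}N^{-1/2}$. The blocks are independent and $\|\iota\|\le1$, so the integrated variances are at most $CN^{-1}h^{-(d+3)}=CN^{-1/2}$.

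For the supremum, we use Fourier inversion. For each $\nu\in\mathbb R^{d+1}$, the centered average of the $e^{-\mathrm i\nu^\tau Z_i}\iota(Y_i)$ has expected norm at most $N^{-1/2}$. If $\tilde K$ is the Fourier transform of $K$, the expected supremum of the centered part of $\rho$ is therefore at most
$$
CN^{-1/2}\int(1+\|\nu\|)\,|\tilde K(h\nu)|\,d\nu\le C_1N^{-1/2}h^{-(d+2)}=C_1h.
$$
The same calculation applies in dimension $p$, where two derivatives of $F$ suffice to bound the biases by $e^{CM}h$. ∎

**Lemma A.2.** *Let $J\subset I^d$ be a fixed cube on which the limit of $Q$ is nonsingular. For large $N$, $\sigma_{\min}\{D(z)\}\ge e^{-CM}$ on $I\times J$.*

*Proof.* Take $\|c\|=1$ in Section A.1. By (C2), $\mathsf E_HL^2$ is bounded away from zero. Hence there is a $C_1$ such that (9) is at least $e^{-C_1M}$, and $\mathcal LW$ is Lipschitz with constant $e^{C_1M}$ on the unit ball about $x$.

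Let $\chi$ be a fixed smooth density on the unit ball, rescaled to the ball about $x$ of radius $\epsilon=e^{-2C_1M}/2$. Integration by parts gives
$$
\tfrac12e^{-C_1M}\le\int\chi\,\mathcal LW\,dv=\int W\,\mathcal L^*\chi\,dv\le C\epsilon^{-(3d/2+1)}\|W\|_{\mathcal H}.
$$
The last step uses the Cauchy–Schwarz inequality and the fact that the normal density is bounded below near $J$. ∎

For such a cube, let $\hat b=\hat D^+\partial_t\hat F$. By (C3), $e^{CM}\sup\rho\to0$ in probability for every $C$. So with probability tending to one, $\hat D$ is injective and $\|\hat D^+-D^+\|\le e^{CM}\rho$ throughout $I\times J$. By (4),
$$
\hat b-b=\hat D^+\mathcal E,\qquad \mathcal E=\partial_t\Delta-b_0\Delta-\sum_{j=1}^db_j\partial_{x_j}\Delta.
$$
Consequently,
$$
\|\hat b-b\|\le e^{CM}\rho,\qquad\|\hat b-b-D^+\mathcal E\|\le e^{CM}\rho^2.\tag{10}
$$

By (2), $B(t)=\int b(t,x)\pi(x)\,dx$ satisfies
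$$
B=A\begin{pmatrix}s_0\\q'\end{pmatrix},\qquad A=\int\Lambda^{-1}\pi=\begin{pmatrix}1&a^\tau\\0&R\end{pmatrix},\qquad R=\int Q^{-1}\pi,
$$
for some vector $a$. Call the cube *admissible* if the limit of $R$ is also nonsingular. For an admissible cube, define $\delta=(\delta_0,\delta_1^\tau)^\tau$ on $I$ by
$$
\delta'=A^{-1}(\hat B-B),\qquad\int_I\delta=0.
$$
With $\theta=a+R^\tau\eta$, the density (6) is proportional to
$$
g_0\exp(\delta_0+\theta^\tau\hat q),\qquad\hat q=q+\delta_1.\tag{11}
$$
We call this distribution $\hat P_\theta$.

**Lemma A.3.** *For a fixed admissible cube,*
$$
\sup_I\|\delta\|\le\int_I\|\delta'\|=\tilde O_p(N^{-1/4}),\qquad\sup_{y\in I}\Big\|\int_{-T}^y\delta\Big\|=\tilde O_p(N^{-1/2}).
$$

*Proof.* The first assertion follows from (10), Lemma A.1 and the Cauchy–Schwarz inequality.

The function $y\mapsto\int_{-T}^y\delta$ vanishes at $\pm T$ and has second derivative $\delta'$. It therefore equals $\int_If_y(t)\delta'(t)\,dt$, where
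$$
f_y(t)=-\frac{\{T+\min(t,y)\}\{T-\max(t,y)\}}{2T}.
$$
The function $f_y$ vanishes at $\pm T$, and both $f_y$ and $f_y'$ have supremum norm and total variation at most $T$. By (10) and Lemma A.1, replacing $\hat b-b$ by $D^+\mathcal E$ causes an error $\tilde O_p(N^{-1/2})$, uniformly in $y$.

Next, integrate by parts to remove all derivatives from $\Delta$. The factors $f_y$ and $\pi$ eliminate the boundary terms, so
$$
\int f_y(t)\pi(x)D^+\mathcal E\,dz=\int\{f_y(t)\Gamma_0(z)+f_y'(t)\Gamma_1(z)\}\Delta(z)\,dz.
$$
Here $\Gamma_0(z),\Gamma_1(z):\mathcal H\to\mathbb R^{d+1}$ are nonrandom, do not depend on $y$, and vanish outside $I\times J$. By Lemma A.2 their norms are at most $e^{CM}$. In view of the variation bounds, it suffices to show that
$$
U_l(y)=\int\mathbf 1(t\le y)\Gamma_l(z)\Delta(z)\,dz
$$
is $\tilde O_p(N^{-1/2})$ uniformly in $y$, for $l=0,1$.

Its mean has this order by Lemma A.1. Its centered part is $\int K(u)S_u(y)\,du$, where $S_u(y)$ is the centered average of
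$$
\mathbf 1(Z_{i0}+hu_0\le y)\,\Gamma_l(Z_i+hu)\iota(Y_i),\qquad i=1,\dots,N,
$$
and the subscript 0 denotes the first coordinate. These terms are independent and bounded by $e^{CM}$. Symmetrize with random signs, condition on the data, and order the blocks by $Z_{i0}$. The supremum over $y$ becomes a maximum of partial sums of a martingale. Doob's inequality gives $\mathsf E\sup_y\|S_u(y)\|\le4e^{CM}N^{-1/2}$ for every $u$. Integrating against $|K|$ completes the proof. ∎

*Proof of Theorem 2.2.* First fix an admissible cube. For $\theta\in\Theta$, put $w_\theta=g_0\exp(\theta^\tau q)$. On $I$, the functions $w_\theta$, $1/w_\theta$ and $|w_\theta'|$ are at most $e^{CM}$. Expanding the exponential gives
$$
\int_{-T}^xw_\theta\{e^{\delta_0+\theta^\tau\delta_1}-1\}=\int_{-T}^xw_\theta(\delta_0+\theta^\tau\delta_1)+\tilde O_p(N^{-1/2}).
$$
Integration by parts and Lemma A.3 show that the right side is $\tilde O_p(N^{-1/2})$, uniformly in $x$ and $\theta$. Normalizing gives the stated bound.

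It remains to show that, with probability tending to one, $\hat d=d$ and the selected cube belongs to a fixed finite set of admissible cubes. For $p>d$, the map $D$ is never injective, as in Section A.1. Lemma A.1 then gives $\max_j\hat\kappa_{pj}=o_p(1/\log N)$.

For $p=d$ and a fixed cube, apply the preceding results with a fixed window containing it, so that $M$ is bounded. There are three cases.

- If the limit of $Q$ is singular somewhere on the cube, the second entry in the definition of $\hat\kappa_{dj}$ tends to zero in probability.
- If the limit of $Q$ is nonsingular there but that of $R$ is singular, the third entry tends to zero. Indeed, by (10) it equals $|\det\{RQ(x^\circ)\}|+o_p(1)$.
- If the cube is admissible, both entries exceed a positive constant with probability tending to one.

An admissible cube in $I^d$ exists for large $N$: take a sufficiently small one near an interior point where the limit of $Q$ is nonsingular. Hence $\max_j\hat\kappa_{dj}$ exceeds a positive constant with probability tending to one. Since $\hat\kappa_{dj}\le2^{-j}$, only finitely many indices can then attain the maximum. The inadmissible ones among them are excluded by the first two cases. ∎

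In particular, (11) and Lemma A.3 hold for the selected cube.

### A.3. Proof of Theorem 3.1

We write $Pf=\int f\,dP$. Let $\mathbb P$ be the empirical distribution of the target observations in $I$. Integration by parts gives
$$
\|(P_0-\hat P_0)\hat q\|\le\sup_x|P_0(x)-\hat P_0(x)|\int_I\|\hat q'\|.
$$
By Theorem 2.2 and Lemma A.3, we may choose $C$ so that $r=n_0^{-1}+e^{CM}N^{-1/2}$ satisfies
$$
r\to0,\qquad\sup\|\delta\|=O_p(r^{1/2}),\qquad(P_0-\hat P_0)\hat q=O_p(r).\tag{12}
$$

The remaining constants do not depend on $M$. By (C1) and (C3), $G_0(I)$ and the eigenvalues of $V$ are bounded away from zero. By (C1), each moment of $q$ under $P_\theta$ is bounded for $\|\theta\|\le c_*/2$. On this ball, $d\hat P_\theta/dP_\theta=1+O(\sup\|\delta\|)$, so the moments of $\hat q$ under $\hat P_\theta$ are bounded with probability tending to one. This has two consequences on the ball.

1. The cumulant generating function of $\hat q$ under $\hat P_0$ has bounded third derivatives, and its Hessian at zero is $V+O_p(r^{1/2})$.
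2. The function $\theta\mapsto\hat P_\theta(x)$ has bounded second derivatives, and its gradient at zero is $c_x+O_p(r^{1/2})$, both uniformly in $x$.

The gradient at zero of the average log likelihood under (11) is
$$
\mathbb P\hat q-\hat P_0\hat q=(\mathbb P-P_0)q+(\mathbb P-P_0)\delta_1+(P_0-\hat P_0)\hat q.
$$
Since $\delta$ is independent of the target sample, the middle term is $O_p(n_0^{-1/2}r^{1/2})=O_p(r)$. The gradient is therefore $\mathbb Pq-\mu+O_p(r)$, which is $O_p(r^{1/2})$.

By concavity and the first consequence, the maximizer $\hat\theta$ exists with probability tending to one and is $O_p(r^{1/2})$. Expanding the likelihood equation gives
$$
\hat\theta=V^{-1}(\mathbb Pq-\mu)+O_p(r).
$$
By the second consequence and Theorem 2.2, uniformly in $x$,
$$
\hat P_{\hat\theta}(x)=P_0(x)+c_x^\tau V^{-1}(\mathbb Pq-\mu)+O_p(r)=\mathbb P\psi_{I,x}+O_p(r).
$$
Substituting this in the definition of $\hat G$ proves the first assertion.

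Since $\psi_{I,\xi}$ is a projection of an indicator, its variance is bounded, and $\hat G(\xi)-\alpha=O_p(r^{1/2})$. Also, $n_I/n_0=G_0(I)+O_p(n_0^{-1/2})$. By (11) and (12), it follows that $\hat g=g_0+O_p(r^{1/2})$ uniformly on a neighborhood of $\xi$ of fixed size. There $g_0$ is bounded below and Lipschitz. Hence $\hat\xi-\xi=O_p(r^{1/2})$, and
$$
\alpha-\hat G(\xi)=\int_\xi^{\hat\xi}\hat g=g_0(\xi)(\hat\xi-\xi)+O_p(r).
$$
This proves (8). ∎

For the variance estimator of Section 5, note that $\hat\psi$ is unchanged when $\hat u$ is replaced by $\hat q$. The bounds above show that its coefficients differ from those of $\psi_{I,\xi}$ by $o_p(1)$. Thus $|\hat\psi-\psi_{I,\xi}|\le o_p(1)(1+\|q\|)$ uniformly, and $\hat g(\hat\xi)-g_0(\xi)=o_p(1)$. The law of large numbers gives consistency.

### A.4. Proof of Theorem 3.2

Since $n_0/n\to0$, $N$ has the order of $n$. Hence (C3) holds, and $e^{CM}(n_0/N)^{1/2}\to0$ for every $C$.

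(a) The remainder in (8) is $o_p(n_0^{-1/2})$. By (C1) and Scheffé's lemma, $G_0(I^c)\to0$. The moment bound then gives $\int_{I^c}(1+\|q\|^2)\,dG_0\to0$. Therefore the coefficients of $\psi_{I,\xi}$ and $\psi_\xi$ differ by $o(1)$, and $\psi_{I,\xi}-\psi_\xi\to0$ in $L^2(G_0)$. Both functions have mean $\alpha$, so
$$
\hat\xi=\xi+\frac1{n_0\,g_0(\xi)}\sum_j\{\alpha-\psi_\xi(x_{0j})\}+o_p(n_0^{-1/2}).
$$
The argument of Section A.3 with $I=\mathbb R$ and $\delta=0$ gives the same expansion for $\tilde\xi$. The summands have bounded third moments, so the central limit theorem applies.

(b) For large $N$, the given target sample lies in $I$. By (11) and Lemma A.3, its log likelihood under $\hat P_\theta$ converges in probability to its log likelihood under $g_\theta$, for each $\theta$ in the interior of the natural parameter space. These functions are concave, and the limit has a unique maximizer $\tilde\theta$.

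Pointwise convergence in probability of concave functions is uniform on compact sets [Hjort and Pollard (1993)], so $\hat\theta\to\tilde\theta$ in probability. By Scheffé's lemma, $\hat G\to G_{\tilde\theta}$ in total variation, in probability. The limit has a positive density, and hence $\hat\xi\to\tilde\xi$. ∎

### A.5. Proof of Theorem 4.1

We use the convolution theorem of Hájek (1970) in the following form. Suppose that, for every $a$, the log likelihood ratio of $\omega=a/\sqrt{n_0}$ to $\omega=0$ is $a\mathcal Z-a^2\mathcal I/2+o_p(1)$, where $\mathcal Z\to N(0,\mathcal I)$ in distribution and $\mathcal I>0$. Then the limit law of a regular estimator is the convolution of $N\{0,\xi'(0)^2/\mathcal I\}$ with another law.

*Choice of the populations.* Let $\xi=\Phi^{-1}(\alpha)$. Fix distinct $t_1,\dots,t_d\in(0,1)$, and put $\ell_j(y)=\log(1+t_jy)$. The functions $1,y,\ell_1,\dots,\ell_d$ are analytic and linearly independent on $(-1/2,1/2)$. We can therefore choose $y_0,\dots,y_{d+1}$ in this interval so that:

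- these $d+2$ functions are linearly independent on the $d+2$ points;
- $1,\ell_1,\dots,\ell_d$ are linearly independent on every $d+1$ of the points.

Each requirement only excludes the zero set of a nonzero analytic function of $(y_0,\dots,y_{d+1})$.

Let $\lambda\ne0$ satisfy $\sum_i\lambda_i=0$ and $\sum_i\lambda_i\ell_j(y_i)=0$ for all $j$. No $\lambda_i$ vanishes. Scale $\lambda$ so that its positive entries sum to one.

Partition $(-\infty,\xi]$ into intervals of normal probabilities $\alpha\lambda_i$, for $\lambda_i>0$. Partition $(\xi,\infty)$ into intervals of probabilities $(1-\alpha)|\lambda_i|$, for $\lambda_i<0$. Let $\zeta=y_i$ on the $i$th interval. Under $\Phi$,
$$
\operatorname{Cov}\{\mathbf 1(X\le\xi),\ell_j(\zeta(X))\}=\alpha(1-\alpha)\sum_i\lambda_i\ell_j(y_i)=0.
$$
On the other hand, $\mathbf 1(\cdot\le\xi)$ is a linear combination of $1,\zeta,\ell_1(\zeta),\dots,\ell_d(\zeta)$, and these functions have a nonsingular Gram matrix.

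Now approximate $\zeta$ in $L^2(\Phi)$ by a smooth function with $|\zeta|<1/2$ that is constant near $\pm\infty$, and put $q_j=\ell_j(\zeta)$. For a close enough approximation, the Gram matrix remains nonsingular, and by continuity
$$
\operatorname{var}(\psi_\xi)\le\varepsilon\alpha(1-\alpha),\qquad\operatorname{var}(S)\ge(1-\varepsilon)\alpha(1-\alpha).\tag{13}
$$
Here $S=c_0\zeta+c^\tau q+\text{const}$ is the projection of $\mathbf 1(\cdot\le\xi)-\alpha$ onto the span of $1,\zeta,q$.

Let $\bar\zeta=\int\zeta\,d\Phi$. Replacing $\zeta$ by $\zeta-\bar\zeta$ and $t_j$ by $t_j/(1+t_j\bar\zeta)$ changes each $q_j$ only by a constant, so we may assume $\bar\zeta=0$. With $\phi=\Phi'$ and $t_0=0$, the function $\phi_t=(1+t\zeta)\phi$ is then a positive density for $t$ near any of $t_0,\dots,t_d$. The auxiliary populations are drawn from $\phi_{t_0},\dots,\phi_{t_d}$ with weights $w_j=1/(d+1)$, and the target is $\phi$.

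*Choice of the path.* An auxiliary sample of size $n_k\le2d$ has density
$$
\prod_i\phi(x_i)\,\sum_jw_j\prod_i\{1+t_j\zeta(x_i)\}.
$$
This depends on the weights and nodes only through the moments $\sum_jw_jt_j^l$, $0\le l\le2d$.

The Jacobian of these moments with respect to $(w_0,\dots,w_d,t_1,\dots,t_d)$ is nonsingular. Indeed, a left null vector would give a nonzero polynomial of degree at most $2d$ with a zero at $t_0$ and double zeros at $t_1,\dots,t_d$. By the implicit function theorem, there are smooth $w_j(\omega)$ and $t_j(\omega)$, with $t_0(\omega)=c_0\omega$, that keep all these moments fixed.

Put $q_{\omega,j}=\log\{\phi_{t_j(\omega)}/\phi_{t_0(\omega)}\}$, and let the target density be proportional to $\phi_{t_0(\omega)}\exp(\omega c^\tau q_\omega)$. For small $\omega$, this is a DRM of dimension $d$ with basis $q_\omega$. The target score at $\omega=0$ is $S$, and $\xi'(0)=-\operatorname{var}(S)/\phi(\xi)$.

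(a) The law of the auxiliary data does not depend on $\omega$. The target log density has bounded derivatives in $\omega$, so the likelihood expansion holds with $\mathcal I=\operatorname{var}(S)$. The lower bound is $\operatorname{var}(S)/\phi^2(\xi)$, which is at least $(1-\varepsilon)\sigma^2_{\rm EM}$ by (13).

(b) Under $\omega=a/\sqrt{n_0}$, condition (C1) holds and $M=O(T^2)$. The $d+1$ auxiliary parameters are the vertices of a translated unit simplex, and their sample proportions tend to $1/(d+1)$. Thus (C2) holds for a set of draws whose probability tends to one. Apply Theorem 3.2 conditionally on the draws, and use (13). ∎

### A.6. Proof of Theorem 4.2

The function $\psi_\xi$ is continuous, so it differs from $\mathbf 1(\cdot\le\xi)$ in $L^2(G_0)$. Choose a smooth, compactly supported $f$ with
$$
\kappa=\int\{\mathbf 1(x\le\xi)-\psi_\xi(x)\}f(x)\,dG_0(x)\ne0.
$$
Let $f^\perp\ne0$ be the residual of $f$ after projection onto the span of $1$ and $q$. For a constant $\lambda\ne0$, take
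$$
g_{0,\omega}\propto g_0\exp\{\omega(\psi_\xi+\lambda f^\perp)\},\qquad g_{k,\omega}\propto g_k\exp(\omega\lambda f),\quad k\ge1.
$$
These densities satisfy (1) with the same $q$. They form a one-parameter exponential family whose summands have uniformly bounded exponential moments. The likelihood expansion of Section A.5 therefore holds along any subsequence on which the information converges.

Let $v_0=\operatorname{var}_{G_0}(\psi_\xi)$. Since $n/n_0$ is bounded, there is a constant $C_*$, not depending on $\lambda$, such that
$$
\mathcal I=\lim\Big[v_0+\lambda^2\operatorname{var}_{G_0}(f^\perp)+\lambda^2\sum_{k\ge1}\frac{n_k}{n_0}\operatorname{var}_{G_k}(f)\Big]\le v_0+\lambda^2C_*.
$$
Also, $\xi'(0)=-(v_0+\lambda\kappa)/g_0(\xi)$. Taking $\lambda=\kappa/C_*$ gives
$$
\frac{\xi'(0)^2}{\mathcal I}\ge\frac{v_0+\kappa^2/C_*}{g_0^2(\xi)}>\sigma^2_{\rm par}.\qquad∎
$$
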